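\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\calA}{{\cal A}}
\newcommand{\calF}{{\cal F}}
\newcommand{\calG}{{\cal G}}
\newcommand{\calJ}{{\cal J}}
\newcommand{\calL}{{\cal L}}
\newcommand{\calR}{{\cal R}}
\newcommand{\calS}{{\cal S}}
\newcommand{\Br}{\textrm{Br}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\allowdisplaybreaks

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\baselineskip=16pt

\begin{center}
{\Large\sf Complete one-loop dipole amplitude and bounds on lepton flavor violating muon decays with electroweak-scale right-handed neutrinos}

\vspace{4ex}
{\bf Abstract}
\end{center}

In Hung's model of electroweak-scale right-handed neutrinos, the seesaw partners of the light neutrinos belong to mirror doublets. Bu, Liao and Liu studied $\mu\to e\gamma$ and $\mu\to ee\bar e$ in this model, keeping part of the gauge loops and sampling the mixing matrix elements independently. We derive the complete one-loop dipole amplitude at leading order in the ordinary-mirror mixing, for any heavy spectrum and any scalar potential, with one or two doublets. It is governed by three matrices. Their gauge parts are positive definite when the mirror charged leptons are heavier than the $Z$, and we find the optimal bounds on them. For purely left-handed mixing, the cancellation found earlier between charged and neutral current loops is lifted, raising the rate at least 270-fold. With right-handed mixing, an ordinary seesaw gives a $\Br(\mu\to e\gamma)$ that is linear in the light neutrino masses and can reach $10^{-13}$. The ratio $\Br(\mu\to e\gamma)/\Br(\mu\to ee\bar e)$ takes every value from 0 to 168. We also show that $\mu\to ee\bar e$ bounds unitarity violation in the $e$-$\mu$ sector, including the product of its diagonal entries, whichever loops dominate $\mu\to e\gamma$.

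\newpage

Neutrinos change flavor, but no charged lepton has been seen to do so. If neutrino masses are the only addition to the Standard Model (SM), lepton flavor violating (LFV) muon decays are far too rare to be detected \cite{petcov}. A signal would therefore carry information on the origin of those masses. The present limits are $\Br(\mu\to e\gamma)<1.5\times10^{-13}$ \cite{meg}, $\Br(\mu\to ee\bar e)<1.0\times10^{-12}$ \cite{sindrum} and, for conversion in gold, $\Br(\mu{\rm Au}\to e{\rm Au})<7\times10^{-13}$ \cite{sindrum2}.

The seesaw mechanism can be tested in this way if its heavy neutrinos are near the electroweak scale. Hung's model \cite{hung} puts them there by making them members of right-handed mirror doublets. Their Majorana masses come from a scalar triplet, and a scalar singlet mixes the mirror leptons with the ordinary ones. A later version has a second scalar doublet for the mirror fermions \cite{hhk}.

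Several parts of the $\mu\to e\gamma$ amplitude are known in this model. The singlet loop was computed in Refs.~\cite{hung2,hlty}. Bu, Liao and Liu \cite{bll} pointed out that the charged currents (CC) are non-unitary and that flavor changing neutral currents (FCNC) occur at tree level. They computed the $W$ loop and the $Z$ loop with light leptons, and sampled six combinations of mixing matrix elements as free parameters. They found $\mu\to e\gamma$ to be typically three orders of magnitude rarer than $\mu\to ee\bar e$. When light neutrinos dominate, they found a strong cancellation between the two loops, so that only $\mu\to ee\bar e$ constrains unitarity violation. Dinh \cite{dinh} treated the $W$, neutral scalar and singly charged scalar loops in the two-doublet version, with equal left- and right-handed mixing and without the $Z$ and doubly charged loops. The muon anomaly was studied in Ref.~\cite{amu}. Chirally enhanced dipoles are also familiar from vector-like leptons \cite{dr,vll}, whose masses, unlike those of mirror leptons, do not break the gauge symmetry.

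In this work we include all one-loop dipole diagrams and impose the relations that the mass matrices place on their couplings. The key relation is that one Dirac mass matrix enters both the neutral and the charged sector. The sum of the diagrams then takes the compact form of Eq.~(\ref{main}). This allows us to replace sampling by inequalities, Eqs.~(\ref{window}), (\ref{kappa}) and (\ref{unit}), which require no degeneracy of the heavy leptons. We then work out their consequences in four scenarios.

We first fix the notation, which is close to that of Ref.~\cite{bll}. There are three generations of ordinary leptons, $F_L=(n_L,f_L)^T$ and $f_R$, and three of mirror leptons, $F_R^M=(n_R^M,f_R^M)^T$ and $f_L^M$. Their Yukawa couplings are
\begin{align}
-\calL_Y={}&\overline{F_L}\,y\,\Phi f_R+\overline{F_R^M}\,y_M\Phi_Mf_L^M
+\overline{F_L}\,x_FF_R^M\phi+\overline{f_R}\,x_ff_L^M\phi\nonumber\\
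&+\frac12\overline{(F_R^M)^C}\,z_M\,i\tau^2\chi F_R^M+{\rm h.c.},\qquad
\chi=\begin{pmatrix}\chi^+/\sqrt2&\chi^{++}\\ \chi^0&-\chi^+/\sqrt2\end{pmatrix}.
\label{yuk}
\end{align}
In the original model $\Phi_M=\Phi$. A real triplet, which does not couple to leptons, keeps $m_W=m_Z\cos\theta_W$. We choose real vacuum expectation values $\langle\phi\rangle=v_1$, $\langle\Phi^0\rangle=v_2/\sqrt2$, $\langle\Phi_M^0\rangle=v_{2M}/\sqrt2$ and $\langle\chi^0\rangle=v_3$, and write $v=246$ GeV and $s_W=\sin\theta_W$. The charged and neutral mass matrices are
\begin{equation}
m_f=\begin{pmatrix}m_0&D\\E^\dagger&M\end{pmatrix},\qquad
m_n=\begin{pmatrix}0&D\\D^T&N\end{pmatrix},
\end{equation}
with $m_0=v_2y/\sqrt2$, $M=v_{2M}y_M^\dagger/\sqrt2$, $N=v_3z_M$, $D=v_1x_F$ and $E=v_1x_f$. By rotating whole multiplets we make $M$ diagonal and positive, and bring the effective mass matrix of the light charged leptons to $m={\rm diag}(m_e,m_\mu,m_\tau)$. The symmetric matrix $N$ remains general, with $U^TNU=\hat N$ diagonal and positive for a unitary $U$. We denote the extreme heavy masses by $M_{\min}$, $M_{\max}$, $N_{\min}$ and $N_{\max}$.

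The ordinary-mirror mixing is at most a few percent, so we expand in it. The charged mass eigenstates are defined by $(f,f^M)_a^T=X_a\ell_a$ for $a=L,R$. To first order,
\begin{equation}
X_a=\begin{pmatrix}1&\theta_a\\-\theta_a^\dagger&1\end{pmatrix},\qquad
D=\theta_LM-m\theta_R,\qquad E=\theta_RM-m\theta_L,
\label{mix}
\end{equation}
where the last two equations say that the off-diagonal blocks of $X_L^\dagger m_fX_R$ vanish. The admixture of heavy neutrinos in $n_L$ and the light neutrino mass matrix are
\begin{equation}
\theta_\nu=DU\hat N^{-1},\qquad m_\nu=-DN^{-1}D^T.
\label{seesaw}
\end{equation}
We take $D$ and $\theta_R$ as the independent mixing parameters. Note that $m_\nu$ constrains only the former.

The $W$ couples to $\bar\nu\gamma^\mu(V_LP_L+V_RP_R)\ell$ with strength $g_2/\sqrt2$. The $Z$ couples to $\bar\ell\gamma^\mu(Z_LP_L+Z_RP_R)\ell$ with strength $g_2/\cos\theta_W$, where $Z_a=s_W^2-\frac12V_a^\dagger V_a$ \cite{bll}. The matrices $V_L^\dagger V_L$ and $V_R^\dagger V_R$ are the projectors onto $f_L$ and $f_R^M$. Put $\epsilon^a=\theta_a\theta_a^\dagger$ and $g_L=s_W^2-\frac12$, and label light and heavy blocks by $l$ and $h$. Then
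\begin{align}
&V_L^{hl}=\theta_\nu^\dagger,&&Z_L^{ll}=g_L+\tfrac12\epsilon^L,&&Z_L^{lh}=-\tfrac12\theta_L,\nonumber\\
&V_R^{hl}=-U^\dagger\theta_R^\dagger,&&Z_R^{ll}=s_W^2-\tfrac12\epsilon^R,&&Z_R^{lh}=\tfrac12\theta_R.
\label{blocks}
\end{align}
The block $V_R^{ll}$ is of second order and will drop out. The unitarity violation $\eta$ in the light sector and the two $e$-$\mu$ FCNC couplings are
\begin{equation}
\eta\equiv1-V_L^{ll\dagger}V_L^{ll}=\epsilon^L+D(N^\dagger N)^{-1}D^\dagger,\qquad
V_1=-\epsilon^L_{e\mu},\qquad V_2=\epsilon^R_{e\mu}.
\label{eta}
\end{equation}
In the notation of Ref.~\cite{bll}, $V_{1,2}=V_{1,2}^l+V_{1,2}^h$ and $V_1^l=-\eta_{e\mu}$.

We write the radiative amplitude in terms of a $3\times3$ dipole matrix $C$,
\begin{equation}
\calA(\ell_\beta\to\ell_\alpha\gamma)=\frac{e}{(4\pi v)^2}\,\varepsilon^{\rho*}q^\sigma\,
\bar u_\alpha i\sigma_{\rho\sigma}\left(C_{\alpha\beta}P_R+C^*_{\beta\alpha}P_L\right)u_\beta.
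\end{equation}
Its sign is fixed so that the magnetic anomaly of $\ell_\alpha$ is $m_\alpha\re C_{\alpha\alpha}/(8\pi^2v^2)$. Then
\begin{equation}
\Br(\mu\to e\gamma)=\frac{3\alpha}{8\pi}\left(|h_L|^2+|h_R|^2\right),\qquad
h_R=\frac{C_{e\mu}}{m_\mu},\quad h_L=\frac{C_{\mu e}^*}{m_\mu}.
\label{br}
\end{equation}
We work to second order in the mixing and first order in $m$, and omit the flavor-diagonal term of zeroth order in the mixing. The scalars are taken much heavier than the muon, although a pure singlet may be arbitrarily light in the formula for $C$.

The loop integrals for generic couplings are known \cite{lavoura,dr}. It is useful to express all of them through
\begin{equation}
I_n(x)=\int_0^1\frac{y^n\,dy}{y+(1-y)x},
\end{equation}
where $x$ is the squared ratio of the fermion mass to the boson mass in the loop:
\begin{align}
\calF_W&=\tfrac23+3I_3,&\calG_W&=1+6I_2,\nonumber\\
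\calF_Z&=\tfrac5{12}+\tfrac32(I_2-I_3),&\calG_Z&=\tfrac12+3(I_1-I_2),\nonumber\\
\calJ_1&=x(I_1-2I_2+I_3),&\calJ_2&=x(I_0-2I_1+I_2),\nonumber\\
\calS_1&=x(I_2-I_3),&\calS_2&=x(I_1-I_2).
\label{fun}
\end{align}
Closed forms follow from $I_0=\ln x/(x-1)$ and $(1-x)I_{n+1}+xI_n=1/(n+1)$. They show that $\calF_W$ and $-\calG_W$ are the functions $\calF$ and $\calG$ of Ref.~\cite{bll}, and that $\calF_Z$ and $-\calG_Z$ are $F_Z$ and $G_Z$ of Ref.~\cite{dr}.

Let $\hat m_n$ and $\hat m_f$ be the diagonalized $6\times6$ mass matrices. The $W$ and $Z$ loops, each gauge independent once its would-be Goldstone boson is included, are the light blocks of
\begin{align}
C^W&=V_L^\dagger\calF_WV_L\,m+m\,V_R^\dagger\calF_WV_R-V_L^\dagger\hat m_n\calG_WV_R,\nonumber\\
C^Z&=-4\left[Z_L\calF_ZZ_L\,m+m\,Z_R\calF_ZZ_R-Z_L\hat m_f\calG_ZZ_R\right].
\label{vec}
\end{align}
A fermion $\psi$ and a scalar $S$ with charges $Q_\psi+Q_S=-1$ and coupling $-\calL=\bar\psi(\Gamma_LP_L+\Gamma_RP_R)\ell\,S^\dagger+{\rm h.c.}$ give
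\begin{align}
C^S=\frac{v^2}{m_\psi^2}\Big[&\tfrac12\big(\Gamma_L^\dagger\Gamma_Lm+m\Gamma_R^\dagger\Gamma_R\big)(Q_S\calS_1-Q_\psi\calJ_1)\nonumber\\
&+m_\psi\Gamma_L^\dagger\Gamma_R\,(Q_S\calS_2-Q_\psi\calJ_2)\Big].
\label{sca}
\end{align}
These exhaust the one-loop LFV dipoles, since the photon couples diagonally to mass eigenstates and has no tree-level vertex with a $W$ and a physical scalar.

Consider first the gauge loops. From now on $\calF_W$ and $\calG_W$ are functions of the matrix $N^\dagger N/m_W^2=U\hat N^2U^\dagger/m_W^2$, and $\calF_Z$ and $\calG_Z$ are functions of $M^2/m_Z^2$. We insert Eq.~(\ref{blocks}) into Eq.~(\ref{vec}), using $\calF_W(0)=\frac53$, $\calF_Z(0)=\frac23$ and $\calG_Z(0)=2$ for the light internal leptons:
\begin{align}
C^W={}&-\left[\tfrac53\epsilon^L+D(N^\dagger N)^{-1}\left(\tfrac53-\calF_W\right)D^\dagger\right]m
+m\theta_R\calF_W\theta_R^\dagger+D\calG_W\theta_R^\dagger,\nonumber\\
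C^Z_l={}&\tfrac43(1+s_W^2)\,\epsilon^Lm+\left(2-\tfrac43s_W^2\right)m\,\epsilon^R,\nonumber\\
C^Z_h={}&-\theta_L\calF_Z\theta_L^\dagger m-m\theta_R\calF_Z\theta_R^\dagger-\theta_LM\calG_Z\theta_R^\dagger.
\label{gauge}
\end{align}
The first two lines reproduce the amplitude of Ref.~\cite{bll}. The third, due to the mirror charged leptons, was neglected there. It is of the same order as the others in all three chiral structures.

For the scalar loops, let $S_i$ and $H_j^+$ be the physical real neutral and singly charged mass eigenstates. Omitting the Goldstone bosons, we write
\begin{align}
&\frac{\Phi^0}{\langle\Phi^0\rangle}=1+\sum_i\frac{a_iS_i}{v},&&
\frac{\Phi_M^0}{\langle\Phi_M^0\rangle}=1+\sum_i\frac{a_i^MS_i}{v},&&
\frac{\phi}{v_1}=1+\sum_i\frac{b_iS_i}{v},\nonumber\\
&\Phi^+=\frac{v_2}{v}\sum_jc_jH_j^+,&&
\Phi_M^+=\frac{v_{2M}}{v}\sum_jc_j^MH_j^+,&&
\chi^+=\frac{2v_3}{v}\sum_jd_jH_j^+.
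\end{align}
The coefficients are complex, so CP violation in the potential is allowed. With one doublet, $a_i^M=a_i$, $c_j^M=c_j$ and $v_{2M}=v_2$. A gauge transformation of the vacuum shows that the Goldstone bosons have $a=a^M=i$, $b=0$ and $c=c^M=d=1$. Completeness of the mass eigenstates, with the Goldstone terms subtracted, then gives for every potential
\begin{align}
&\sum_i(a_i^M)^2=1,\qquad \sum_ia_i^M\re b_i=0,\qquad \sum_i|b_i|^2=\frac{v^2}{v_1^2},\qquad\sum_jc_j^{M*}d_j=-1,\nonumber\\
&\sum_i(\im a_i^M)^2=\sum_j|c_j^M|^2=\frac{v^2}{v_{2M}^2}-1\equiv t^2,\qquad
\sum_j|d_j|^2=\frac{v^2}{4v_3^2}-1\equiv u^2.
\label{sum}
\end{align}

The coupling of $S_i/v$ to charged leptons is obtained from $m_f$ by multiplying $m_0$, $D$, $E^\dagger$ and $M$ by $a_i$, $b_i$, $b_i^*$ and $a_i^{M*}$ respectively. The charged scalars couple through
\begin{align}
-\calL\supset{}&\overline{n_L}\,yf_R\Phi^++\overline{n_R^M}\,y_Mf_L^M\Phi_M^+\nonumber\\
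&-\tfrac1{\sqrt2}\overline{(n_R^M)^C}z_Mf_R^M\chi^+-\tfrac12\overline{(f_R^M)^C}z_Mf_R^M\chi^{++}+{\rm h.c.}
\end{align}
We rotate to mass eigenstates and use Eq.~(\ref{mix}). The couplings of light charged leptons to heavy fermions are then
\begin{align}
S_i:&\quad v\Gamma_L^\dagger=-p_i\theta_LM+q_i'm\theta_R,&&v\Gamma_R=-q_iM\theta_R^\dagger+p_i'\theta_L^\dagger m,\nonumber\\
H_j^-:&\quad v\Gamma_L^\dagger=-\sqrt2\,c_j^{M*}\theta_LMU,&&v\Gamma_R=\sqrt2\big(d_j\hat NU^\dagger\theta_R^\dagger+c_j\theta_\nu^\dagger m\big),\nonumber\\
\chi^{--}:&\quad\Gamma_L=0,&&\Gamma_R=N\theta_R^\dagger/v_3,
\label{coup}
\end{align}
with $Q_\psi=-1,0,+1$ in the three lines and
\begin{equation}
p_i=a_i^{M*}-b_i,\quad q_i=a_i^{M*}-b_i^*,\quad p_i'=a_i-b_i^*,\quad q_i'=a_i-b_i.
\end{equation}
Scalar loops with a light internal lepton contribute only at second order in $m$ or fourth order in the mixing.

We substitute Eq.~(\ref{coup}) into Eq.~(\ref{sca}), add Eq.~(\ref{gauge}), and eliminate $\theta_L$ by $\theta_LM=D+m\theta_R$. The small term $m\theta_R$ must be kept, because it converts a chirally enhanced term into one of order $m\theta_R\theta_R^\dagger$. The complete one-loop dipole matrix is
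\begin{equation}
C=D\,K\,\theta_R^\dagger-D\,K_L\,D^\dagger m+m\,\theta_R\,K_R\,\theta_R^\dagger.
\label{main}
\end{equation}
The three kernels are $3\times3$ matrices in mirror flavor space and do not depend on the mixing. Each is the sum of a gauge and a scalar part. The gauge parts are
\begin{align}
K^g&=\calG_W-\calG_Z,\nonumber\\
K_L^g&=M^{-2}\left[\tfrac13(1-4s_W^2)+\calF_Z\right]+(N^\dagger N)^{-1}\left[\tfrac53-\calF_W\right],\nonumber\\
K_R^g&=2-\tfrac43s_W^2+\calF_W-\calF_Z-\calG_Z,
\label{kg}
\end{align}
and the scalar parts are
\begin{align}
K^s={}&\sum_ip_iq_i\calJ_2+2\sum_jc_j^{M*}d_j\calS_2,\nonumber\\
K_L^s={}&M^{-2}\sum_i\left(p_ip_i'\calJ_2-\tfrac12|p_i|^2\calJ_1\right)
+(N^\dagger N)^{-1}\sum_j\left(|c_j^M|^2\calS_1-2c_j^{M*}c_j\calS_2\right),\nonumber\\
K_R^s={}&K^s+\sum_i\left(\tfrac12|q_i|^2\calJ_1-q_iq_i'\calJ_2\right)-\sum_j|d_j|^2\calS_1\nonumber\\
&-\frac{v^2}{2v_3^2}\,N^\dagger M^{-2}(\calJ_1+2\calS_1)N.
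\label{ks}
\end{align}
The argument of the loop functions is $M^2/m_{S_i}^2$ in the sums over $i$, $N^\dagger N/m_{H_j}^2$ in the sums over $j$, and $M^2/m_{\chi^{++}}^2$ in the last term.

The relative signs can be checked with the equivalence theorem. For very heavy leptons, their gauge loops must reduce to Goldstone loops. As $x\to\infty$,
\begin{equation}
(\calF_W,\calG_W,\calF_Z,\calG_Z)\to\left(\tfrac23,1,\tfrac5{12},\tfrac12\right),\qquad
(\calJ_1,\calJ_2,\calS_1,\calS_2)\to\left(\tfrac16,\tfrac12,\tfrac13,\tfrac12\right).
\end{equation}
With the Goldstone coefficients, the terms in the sums of Eq.~(\ref{ks}) give $\frac12$, $\frac5{12}M^{-2}-\frac23(N^\dagger N)^{-1}$ and $-\frac14$. These are exactly the limits of the loop-function terms in Eq.~(\ref{kg}). If the leptons are also much heavier than the physical scalars, Eq.~(\ref{sum}) gives
\begin{equation}
K\to\frac12+\frac12\left(1+\frac{v^2}{v_1^2}\right)-1=\frac{v^2}{2v_1^2}.
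\end{equation}
The non-decoupling part of the chirally enhanced term noticed in Ref.~\cite{bll} thus cancels in this limit. What remains has the form $x_FM^{-1}x_f^\dagger$ of the singlet loop \cite{hung2}.

We can now bound the kernels. By Eq.~(\ref{fun}), each of the four gauge functions is a constant plus the integral of a positive weight divided by $y+(1-y)x$. They are therefore strictly decreasing. Likewise $\calJ_{1,2}$ and $\calS_{1,2}$ are positive and increasing. From $I_n(0)=1/n$ and $I_n(1)=1/(n+1)$ we obtain
\begin{align}
&\tfrac23<\calF_W<\tfrac53,&&1<\calG_W<4&&(x>0),\nonumber\\
&\tfrac5{12}<\calF_Z\le\tfrac{13}{24},&&\tfrac12<\calG_Z\le1&&(x\ge1).
\end{align}
These hold as inequalities between Hermitian matrices, so they may be added even when $M$ and $N^\dagger N$ do not commute. LEP requires $M_{\min}\gtrsim100$ GeV \cite{l3}, and we assume $M_{\min}\ge m_Z$ from here on. For every such spectrum,
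\begin{align}
&0<K^g<\tfrac72,\qquad K_L^g>\left(\tfrac34-\tfrac43s_W^2\right)M^{-2},\nonumber\\
&\tfrac98-\tfrac43s_W^2<K_R^g<\tfrac{11}4-\tfrac43s_W^2.
\label{window}
\end{align}
No constant here can be improved without restricting the masses further. Each is approached by degenerate spectra with $M\to m_Z$ or $\infty$ and $N\to0$ or $N/M\to\infty$. The threshold $m_Z$ is also exact. If $M_{\min}<m_Z$, then $\calG_Z$ has an eigenvalue above 1, and $K^g$ has a negative eigenvalue for large enough $N$.

Much of this survives the scalar loops. In the one-doublet model, a state with real $a_i$ has $q_i=p_i'=p_i^*$ and $q_i'=p_i$. It adds $|p_i|^2$ times $\calJ_2$, $M^{-2}(\calJ_2-\frac12\calJ_1)$ and $\frac12\calJ_1$ to the three kernels, and all of these are positive. The lower bounds in Eq.~(\ref{window}) therefore remain valid when the CP-even Higgs bosons and any pure singlets are included.

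For the chirally enhanced kernel we can control all the scalars, in both versions of the model. Since $p_iq_i=(a_i^{M*}-\re b_i)^2+(\im b_i)^2$, we have $\re(p_iq_i)\ge-(\im a_i^M)^2$. For the charged states,
\begin{equation}
2\,\re(c_j^{M*}d_j)\ge-\frac12\left|\sqrt{u/t}\;c_j^M-\sqrt{t/u}\;d_j\right|^2,
\end{equation}
and by Eq.~(\ref{sum}) the right-hand side sums to $-(1+tu)$. Let $m_A$ be the smallest mass of a neutral state with $\im a_i^M\neq0$, and $m_H$ the smallest singly charged mass. Monotonicity of the loop functions gives, for any potential, $\frac12(K+K^\dagger)\ge\kappa$ with
\begin{equation}
\kappa=\calG_W\!\left(\frac{N_{\max}^2}{m_W^2}\right)-\calG_Z\!\left(\frac{M_{\min}^2}{m_Z^2}\right)
-t^2\calJ_2\!\left(\frac{M_{\max}^2}{m_A^2}\right)-(1+tu)\,\calS_2\!\left(\frac{N_{\max}^2}{m_H^2}\right).
\label{kappa}
\end{equation}
For numerical values we use $\alpha=1/137.04$, $s_W^2=0.23$, $m_W=80.4$ GeV and $m_Z=91.2$ GeV. In the original model $v^2=v_2^2+8v_3^2$, so $tu=\sqrt{2+t^2}$. Take $N_{\max}\le246$ GeV as in Ref.~\cite{hung}, $t\le1$, $m_A\ge M_{\max}$ and $m_H\ge N_{\max}$. Then $\kappa\ge1.849-1-\frac13-\frac16(1+\sqrt3)>0.06$. In this region no choice of the remaining parameters can make the full kernel singular.

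We turn to $\mu\to ee\bar e$. Because the dipole can be chirally enhanced, we keep it together with tree-level $Z$ exchange. The other loop corrections have no such enhancement, and tree-level scalar exchange is suppressed by $m_e$ or is of fourth order in the mixing. In units of $-4G_F/\sqrt2$, the four-lepton vector couplings are $-V_{1,2}\,g_L$ for a left-handed electron pair and $-V_{1,2}\,s_W^2$ for a right-handed one. The general rate formula \cite{ko} gives
\begin{align}
\Br(\mu\to ee\bar e)={}&(2g_L^2+s_W^4)|V_1|^2+(g_L^2+2s_W^4)|V_2|^2\nonumber\\
&+\frac{\alpha}{2\pi}\re\!\left[(2g_L+s_W^2)V_1h_R^*+(g_L+2s_W^2)V_2h_L^*\right]\nonumber\\
&+\frac{\alpha^2}{8\pi^2}\left(\ln\frac{m_\mu^2}{m_e^2}-\frac{11}4\right)\left(|h_L|^2+|h_R|^2\right),
\end{align}
whose first line agrees with Ref.~\cite{bll}. Completing the squares,
\begin{align}
\Br(\mu\to ee\bar e)={}&0.199\,|V_1-9.1\times10^{-4}h_R|^2+0.179\,|V_2+6.2\times10^{-4}h_L|^2\nonumber\\
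&+10^{-6}\left(5.17\,|h_R|^2+5.27\,|h_L|^2\right).
\label{3e}
\end{align}
The limit on $\mu\to e\gamma$ requires $|h_{L,R}|<1.32\times10^{-5}$. Hence $|V_{1,2}|<2.4\times10^{-6}$, whatever the interference.

The same couplings induce conversion in nuclei. With SM couplings of the $Z$ to quarks, the rate formula of Ref.~\cite{kko} gives for $Z$ exchange
\begin{equation}
\Br(\mu{\rm Au}\to e{\rm Au})=\frac{2G_F^2m_\mu^5}{\Gamma_{\rm capt}}\left[V^{(n)}-(1-4s_W^2)V^{(p)}\right]^2\left(|V_1|^2+|V_2|^2\right).
\label{conv}
\end{equation}
Here $V^{(n)}=0.146$, $V^{(p)}=0.0974$ and $\Gamma_{\rm capt}=13.07\times10^6~{\rm s}^{-1}$, so the prefactor is $8.0$. When $Z$ exchange dominates conversion, the bound tightens to $|V_{1,2}|<3.0\times10^{-7}$.

These limits constrain $\epsilon^L_{e\mu}$, which is only one of the two terms in $\eta_{e\mu}$. It could moreover be small through a cancellation among the mirror generations. We now show that the neutrino masses close both gaps. With three heavy neutrinos, $m_\nu=0$ is known to force $D$ to have rank at most one \cite{ks}, a fact used in fits of the singlet seesaw \cite{fits}. We need a version with an error term.

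Let $\Omega=DU\hat N^{-1/2}$, so that $\Omega\Omega^T=-m_\nu$. Write its singular value decomposition as $\Omega=P\Sigma Q^\dagger$, with $\sigma_1\ge\sigma_2\ge\sigma_3$. The largest light neutrino mass is $m_{\max}=\|\Sigma W\Sigma\|$, where $W=Q^\dagger Q^*$ is unitary. Some unit vector in the $(1,2)$ plane is mapped by $W$ to a vector with no third component, so the upper-left $2\times2$ block of $W$ has norm one. Restricting $\Sigma W\Sigma$ to this block gives $m_{\max}\ge\sigma_2(\Omega)^2$. Therefore
\begin{equation}
\sigma_2(D)\le\sqrt{m_{\max}N_{\max}}.
\label{rank}
\end{equation}

A single flavor index on a matrix will denote its row. Define $l_\alpha=|\theta_{L\alpha}|$, $l^2=l_e^2+l_\mu^2$ and
\begin{equation}
\delta_\alpha=\frac{m_\alpha|\theta_{R\alpha}|}{M_{\min}},\qquad
\delta=\frac{\sqrt{m_{\max}N_{\max}}}{M_{\min}}+\sqrt{\delta_e^2+\delta_\mu^2}.
\end{equation}
Let $T$ be the $2\times3$ matrix formed by the $e$ and $\mu$ rows of $\theta_L=(D+m\theta_R)M^{-1}$. A singular value changes by at most the norm of a perturbation, so Eq.~(\ref{rank}) gives $\sigma_2(T)\le\delta$. Also $\sigma_1(T)\le l$. It follows that
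\begin{equation}
l_e^2l_\mu^2-|V_1|^2=\det(TT^\dagger)\le l^2\delta^2,\qquad\text{so}\qquad l_el_\mu\le|V_1|+l\delta.
\end{equation}
Next, Eq.~(\ref{mix}) gives $|D_\alpha|\le M_{\max}(l_\alpha+\delta_\alpha)$. By Eq.~(\ref{eta}), $\eta_{\alpha\alpha}\le(1+M_{\max}^2/N_{\min}^2)(l_\alpha+\delta_\alpha)^2$. Since $\eta$ is positive semidefinite and $l_e\delta_\mu+l_\mu\delta_e\le l\delta$, we arrive at
\begin{equation}
|\eta_{e\mu}|\le\sqrt{\eta_{ee}\eta_{\mu\mu}}\le\left(1+\frac{M_{\max}^2}{N_{\min}^2}\right)\left(|V_1|+2l\delta+\delta^2\right).
\label{unit}
\end{equation}
The prefactor is optimal. To see this, take $M_{11}=M_{\max}$, $\theta_R=0$ and
\begin{equation}
N=\begin{pmatrix}0&N_1&0\\N_1&0&0\\0&0&N_3\end{pmatrix},\quad N_3\ge N_1>0,\qquad D=(w,0,0),
\label{tex}
\end{equation}
with $w$ any column. Then $m_\nu=0$, $\delta=0$, and both inequalities in Eq.~(\ref{unit}) are equalities.

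The remainder $2l\delta+\delta^2$ is small. Take $m_{\max}\le0.1$ eV, $N_{\max}\le250$ GeV, $M_{\min}\ge100$ GeV and $l\le0.05$. It is then below $3\times10^{-7}$ for $|\theta_{R\alpha}|\le10^{-3}$, and below $6\times10^{-6}$ for $|\theta_{R\alpha}|\le0.05$. Ref.~\cite{bll} bounded $|\eta_{e\mu}|$ on the assumption that heavy neutrinos do not contribute. Eq.~(\ref{unit}) needs no such assumption, and it also bounds the product of the flavor-conserving entries.

To show what these results imply for the decays, we consider four scenarios. We write $\calR=\Br(\mu\to e\gamma)/\Br(\mu\to ee\bar e)$.

In scenario A we set $D=0$, so that light and heavy neutrinos do not mix. This is the case in the first scenario of Ref.~\cite{bll}. Now $V_1$ is not a free parameter, since $\theta_L=m\theta_RM^{-1}$ makes it negligible. Neglecting $m_e$, we have $h_R=0$ and $h_L=(\theta_RK_R^\dagger\theta_R^\dagger)_{e\mu}$. For the gauge loops, subtracting the midpoint of the interval in Eq.~(\ref{window}) from $K_R^g$ gives
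\begin{equation}
\left|h_L-\left(\tfrac{31}{16}-\tfrac43s_W^2\right)V_2\right|\le\tfrac{13}{16}\sqrt{\epsilon^R_{ee}\epsilon^R_{\mu\mu}}.
\end{equation}
Suppose further that the heavy leptons of each charge are degenerate, or that the rows $\theta_{Re}$ and $\theta_{R\mu}$ are parallel. Then $h_L=kV_2$ with $0.818<k<2.444$, and $Z$ exchange dominates conversion. Eqs.~(\ref{br}), (\ref{3e}) and (\ref{conv}) give
\begin{equation}
3.2\times10^{-3}<\calR<3.0\times10^{-2},\qquad\Br(\mu\to e\gamma)<5\times10^{-16}.
\end{equation}
The gauge loops then cannot produce the values near $10^{-14}$ sampled in Ref.~\cite{bll}. Scalar loops can. A light pure singlet, for example, adds $v^2/(12v_1^2)$ to $k$.

In scenario B the mixing is purely left-handed, $\theta_R=0$, and the light neutrinos are treated as massless. By Eq.~(\ref{rank}), $D=wn^\dagger$ for two columns $w$ and $n$. Neglecting $m_e$ again, $h_L=0$ and
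\begin{equation}
(h_R,\;V_1,\;V_1^l)=-w_ew_\mu^*\;n^\dagger\left(K_L,\;M^{-2},\;M^{-2}+(N^\dagger N)^{-1}\right)n.
\end{equation}
For the gauge loops, Eq.~(\ref{window}) gives $h_R/V_1>0.443$ and thus $\calR>8.5\times10^{-4}$. Light neutrinos dominate the $W$ loop when $n^\dagger(N^\dagger N)^{-1}n\ll n^\dagger M^{-2}n$. In that limit $h_R/V_1^l$ lies between $0.443$ and $0.569$, and
\begin{equation}
1.7\times10^{-4}<\frac{\Br(\mu\to e\gamma)}{|\eta_{e\mu}|^2}<2.9\times10^{-4}.
\end{equation}
Without the mirror charged leptons one finds instead $h_R/V_1^l=\frac13(1-4s_W^2)=0.027$ \cite{bll}. The leptons that generate the FCNC therefore lift the cancellation between the CC and FCNC loops, and the rate is at least 270 times larger.

Scenario C is an ordinary seesaw, with $D$ of order $\sqrt{m_\nu N}$, in which only the muon has right-handed mixing. Then $V_2=0$, $V_1$ is negligible, and $\mu\to ee\bar e$ proceeds through the dipole with $\calR=163$. The $K_L$ term in $h_R$ is only of order $m_\nu/N$. Dropping it, we have
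\begin{equation}
\Br(\mu\to e\gamma)=\frac{3\alpha}{8\pi}\frac{|D_eK|^2}{m_\mu^2}\,\epsilon^R_{\mu\mu}\cos^2\omega,
\end{equation}
where $\omega$ is the angle between the rows $D_eK$ and $\theta_{R\mu}$. When $\kappa>0$, the inequality $\re(D_eKD_e^\dagger)\ge\kappa|D_e|^2$ implies $|D_eK|\ge\kappa|D_e|$. Also $|D_e|^2\ge N_{\min}|\Omega_e|^2\ge N_{\min}|(m_\nu)_{ee}|$. The effective mass of neutrinoless double beta decay thus sets a lower bound, with all scalar loops included:
\begin{equation}
\Br(\mu\to e\gamma)\ge\frac{3\alpha}{8\pi}\,\kappa^2\,\frac{N_{\min}|(m_\nu)_{ee}|}{m_\mu^2}\,\epsilon^R_{\mu\mu}\cos^2\omega.
\end{equation}

To see the size of the rate, write $\Omega=iU_\nu\,{\rm diag}(\sqrt{m_k})\,O$ \cite{ci}, where $U_\nu$ is the light neutrino mixing matrix and $O$ is orthogonal. We take $O$ real, so that $D$ is not enhanced. For degenerate heavy neutrinos of mass $m_h$ we have $|D_e|^2=m_h\bar m$, with $\bar m=\sum_k|(U_\nu)_{ek}|^2m_k$. If the lightest neutrino is massless, $\bar m\approx3.7$ meV for normal ordering and $48$ meV for inverted ordering. With all heavy leptons at 200 GeV, $K^g=2.04-0.69=1.35$ and
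\begin{equation}
\Br(\mu\to e\gamma)\approx1.1\times10^{-13}\left|\frac K{1.35}\right|^2
\left(\frac{\bar m}{3.7~{\rm meV}}\right)\left(\frac{\epsilon^R_{\mu\mu}}{10^{-3}}\right)\cos^2\omega.
\end{equation}
An SM-like Higgs boson adds $0.40$ to $K$. Electroweak data allow $|\theta_{R\mu}|\lesssim0.04$ \cite{dr}, so this rate can be at the present limit. In Ref.~\cite{dinh} the $W$ loop was negligible for an ordinary seesaw, because the right-handed mixing was taken as small as the left-handed one. A dipole linear in the Dirac mass also occurs in left-right models \cite{br}, where it requires $W_L$-$W_R$ mixing.

In scenario D both kinds of mixing are present, and we ask whether any general relation between the two decays remains. Take Eq.~(\ref{tex}) with $N_3=N_1$ and $M$ proportional to the identity, so that all three kernels are numbers. Let $\theta_R=(\lambda,\lambda',0)$, with the column $\lambda$ of order $m_\mu$. To our accuracy and for $m_e=0$,
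\begin{align}
V_1&=-w_ew_\mu^*/M^2,&h_R&=Kw_e\lambda_\mu^*/m_\mu+M^2K_LV_1,\nonumber\\
V_2&=\lambda_e\lambda_\mu^*+\lambda_e'\lambda_\mu'^*,&h_L&=K^*w_\mu^*\lambda_e/m_\mu+K_R^*V_2.
\end{align}
For $K\ne0$ these equations can be solved for any prescribed $V_1\neq0$, $V_2$, $h_L$ and $h_R$. We first choose $w$ with $|w_e|=|w_\mu|=M\sqrt{|V_1|}$, then solve for $\lambda_\mu$ and $\lambda_e$, and finally choose $\lambda'$. On the other hand, Eqs.~(\ref{br}) and (\ref{3e}) imply $\calR\le(3\alpha/8\pi)/(5.17\times10^{-6})\approx168$, with equality at $h_L=V_2=0$ and $V_1=9.1\times10^{-4}h_R$. Fixing $V_1=10^{-8}$ and $h_L=V_2=0$, and raising $h_R$ from 0 to $1.1\times10^{-5}$, we cover the whole range
\begin{equation}
0\le\calR\le168.
\end{equation}
For $M=200$ GeV and $K\approx1.35$, this path has mixing angles of order $10^{-4}$ or less and respects all three experimental limits. The value $\calR\sim10^{-3}$ is therefore a feature of particular mixing patterns and not a general prediction of the model.

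To summarize, we have obtained the full one-loop dipole matrix of the model with electroweak-scale right-handed neutrinos, at leading order in the mixing. It reduces to three kernels whose gauge parts are positive and obey optimal bounds. The mirror charged leptons lift the cancellation between the CC and FCNC loops. Right-handed mixing can make $\mu\to e\gamma$ observable for an ordinary seesaw, and it can also cancel the amplitude altogether. This decay alone thus gives no general bound on unitarity violation, whereas $\mu\to ee\bar e$ does, through Eq.~(\ref{unit}). We have used the tree-level seesaw formula throughout. Two-loop dipoles, the additional singlets of the $A_4$ extension \cite{hlty}, and collider constraints on the mirror quarks and scalars lie outside this analysis.

\begin{thebibliography}{99}
\bibitem{petcov} S.~T.~Petcov, Sov. J. Nucl. Phys. 25 (1977) 340.
\bibitem{meg} K.~Afanaciev et al. (MEG II), arXiv:2504.15711.
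\bibitem{sindrum} U.~Bellgardt et al. (SINDRUM), Nucl. Phys. B 299 (1988) 1.
\bibitem{sindrum2} W.~Bertl et al. (SINDRUM II), Eur. Phys. J. C 47 (2006) 337.
\bibitem{hung} P.~Q.~Hung, Phys. Lett. B 649 (2007) 275, hep-ph/0612004.
\bibitem{hhk} V.~Hoang, P.~Q.~Hung and A.~S.~Kamat, Nucl. Phys. B 896 (2015) 611, arXiv:1412.0343.
\bibitem{hung2} P.~Q.~Hung, Phys. Lett. B 659 (2008) 585, arXiv:0711.0733.
\bibitem{hlty} P.~Q.~Hung, T.~Le, V.~Q.~Tran and T.-C.~Yuan, JHEP 12 (2015) 169, arXiv:1508.07016; arXiv:1701.01761.
\bibitem{bll} J.-P.~Bu, Y.~Liao and J.-Y.~Liu, Phys. Lett. B 665 (2008) 39, arXiv:0802.3241.
\bibitem{dinh} D.~N.~Dinh, arXiv:2108.12613.
\bibitem{amu} {\it Calculation of the anomalous magnetic moment of $\mu$ in a model of electroweak-scale right-handed neutrinos}, arXiv:1105.3890; {\it Muon anomalous magnetic dipole moment in a low scale type I see-saw model}, arXiv:2304.13353.
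\bibitem{dr} R.~Derm\'{\i}\v{s}ek and A.~Raval, Phys. Rev. D 88 (2013) 013017, arXiv:1305.3522, Eqs.~(29)--(37) and (41).
\bibitem{vll} K.~Kannike, M.~Raidal, D.~M.~Straub and A.~Strumia, arXiv:1111.2551; K.~Ishiwata and M.~B.~Wise, arXiv:1307.1112; T.~Ibrahim, A.~Itani and P.~Nath, arXiv:1503.01078; G.~Daberstiel, K.~M\"ohling, D.~St\"ockinger and H.~St\"ockinger-Kim, arXiv:2603.21414.
\bibitem{lavoura} L.~Lavoura, Eur. Phys. J. C 29 (2003) 191, hep-ph/0302221.
\bibitem{l3} P.~Achard et al. (L3), Phys. Lett. B 517 (2001) 75.
\bibitem{ko} Y.~Kuno and Y.~Okada, Rev. Mod. Phys. 73 (2001) 151.
\bibitem{kko} R.~Kitano, M.~Koike and Y.~Okada, Phys. Rev. D 66 (2002) 096002.
\bibitem{ks} W.~Buchm\"uller and C.~Greub, Nucl. Phys. B 363 (1991) 345; J.~Kersten and A.~Yu.~Smirnov, Phys. Rev. D 76 (2007) 073005.
\bibitem{fits} E.~Fern\'andez-Mart\'{\i}nez, J.~Hern\'andez-Garc\'{\i}a and J.~L\'opez-Pav\'on, arXiv:1605.08774; M.~Blennow et al., arXiv:2306.01040.
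\bibitem{ci} J.~A.~Casas and A.~Ibarra, Nucl. Phys. B 618 (2001) 171.
\bibitem{br} J.~Barry and W.~Rodejohann, JHEP 09 (2013) 153.
\end{thebibliography}

\end{document}
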